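\documentclass[11pt]{amsart}

\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{corollary}[thm]{Corollary}
\newtheorem{proposition}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[thm]{Remark}
\newtheorem{definition}[thm]{Definition}
\numberwithin{equation}{section}

\DeclareMathOperator{\Gal}{Gal}
\DeclareMathOperator{\Mat}{Mat}
\DeclareMathOperator{\GL}{GL}
\newcommand{\Z}{\mathbf{Z}}
\newcommand{\Q}{\mathbf{Q}}
\newcommand{\F}{\mathbf{F}}
\newcommand{\Cb}{\mathbf{C}_p^\flat}
\newcommand{\A}{\mathbf{A}}
\newcommand{\E}{\mathbf{E}}
\newcommand{\At}{\widetilde{\mathbf{A}}}
\newcommand{\Ainf}{\mathbf{A}_{\mathrm{inf}}}
\newcommand{\Lt}{\widetilde{\Lambda}}
\newcommand{\pib}{\overline{\pi}}
\newcommand{\m}{\mathfrak{m}}
\newcommand{\htimes}{\mathbin{\widehat\otimes}}

\begin{document}

\title[$(\varphi,\Gamma)$-modules over pseudorigid spaces]{A short construction of $(\varphi,\Gamma)$-modules over pseudorigid spaces}
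\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Bellovin used the Tate--Sen method to attach overconvergent $(\varphi,\Gamma)$-modules to Galois representations over pseudorigid spaces. We give a short direct proof of her theorem. We put the Frobenius of a universal \'etale $(\varphi,\Gamma)$-module in Artin--Schreier normal form, and we show that commuting with one element of $\Gamma$ forces it to be overconvergent. The modules attached to families are then obtained by specialization.
\end{abstract}

\maketitle

\section{Introduction}

This note concerns representations of $\Gal_K$, for $K/\Q_p$ finite, whose coefficients vary over a pseudorigid space. Such a space is built from Tate rings in which $p$ is topologically nilpotent but need not be invertible. The main examples are eigenvarieties extended to the boundary of weight space.

Fontaine~\cite{fontaine} attached to a single representation an \'etale $(\varphi,\Gamma)$-module over a ring of formal Laurent series. Cherbonnier and Colmez~\cite{cc} proved that this module is overconvergent: in a suitable basis, the matrices of $\varphi$ and $\Gamma$ converge on an annulus. Berger and Colmez~\cite{bc} extended the result to $\Q_p$-affinoid coefficients by the Tate--Sen method, and Bellovin~\cite{bellovin} extended it to pseudoaffinoid coefficients. Her proof computes the Galois invariants of perfect period rings with coefficients, constructs normalized traces, verifies the Tate--Sen axioms, and uses a formal blow-up to find a stable lattice.

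Porat~\cite{porat} later gave a variant of the Tate--Sen method for Tate rings. It recovers her result, and it also applies to \'etale modules which do not come from Galois representations; see also~\cite{porat-la}. For a single representation, Kedlaya~\cite{kedlaya} gave a proof without the Tate--Sen axioms, which still decompletes a module over a perfect ring, and Gao~\cite{gao} gave a proof using crystalline lifts and Wach modules.

We give a proof of Bellovin's theorem with no decompletion step. The imperfect and perfect period rings $\Lambda$ and $\Lt$ in the statement are recalled in \S\ref{sec:tate}.

\begin{thm}[{\cite[Theorem 1.1]{bellovin}}]\label{thm:main}
Suppose $R$ is a pseudoaffinoid algebra and $M$ is a finite projective $R$-module of rank $d$ with a continuous $R$-linear action of $\Gal_K$. For all sufficiently small $b>0$ there are a projective $(\varphi,\Gamma_K)$-module $D_{(0,b],K}(M)$ of rank $d$ and an isomorphism
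\[
\Lt_{R,(0,b]}\otimes_{\Lambda_{R,(0,b],K}}D_{(0,b],K}(M)\xrightarrow{\ \sim\ }\Lt_{R,(0,b]}\otimes_RM
\]
commuting with $\Gal_K$ and $\varphi$. Both are functorial in $M$.
\end{thm}

As in~\cite{bellovin}, the bound on $b$ depends on $M$, and for a morphism one takes $b$ small enough for the source and target together. The proof gives slightly more. It works over $[0,b]$, it allows $R$ to be any complete Tate $\Z_p$-algebra, and the module underlying $D_{(0,b],K}(M)$ is simply $\Lambda_{R,(0,b],K}\otimes_RM$. In particular, it is free if $M$ is. We do not revisit the results of~\cite{bellovin} on Galois cohomology.

The idea is to treat one representation only, namely a completed group algebra $S$ of a quotient of $\Gal_K$, filtered by the powers of an ideal $I$. Hilbert's Theorem~90 gives a generator of Fontaine's module for $S$, one layer $I^n/I^{n+1}$ at a time. At each layer we choose it so that the new coefficients of Frobenius are reduced in the sense of Artin--Schreier theory. The relation $\varphi\gamma=\gamma\varphi$, for one element $\gamma$, then shows by induction that the coefficients in layer $n$ have poles of order at most $(2n-1)c$. This linear bound is overconvergence. Since $S$ acts on $M$, the generator can be evaluated on $M$, with no need for lattices or gluing. The perfect rings only receive the resulting isomorphism.

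Several ingredients have earlier sources. Universal elements in Artin--Schreier normal form, and the action of field automorphisms on them, come from Abrashkin's nilpotent Artin--Schreier theory~\cite{abrashkin1,abrashkin2}. The estimate~\eqref{eq:delta} is a form modulo $p$ of the invertibility of $\gamma-1$ on $\ker\psi$, due to Herr~\cite{herr} and Cherbonnier--Colmez~\cite{cc}. Bounding a basis in terms of its Frobenius matrix is a standard device, used for instance in~\cite{kedlaya,porat}. The induction is in the spirit of Kuranishi's convergence argument, and Mikami~\cite{mikami} uses estimates of that kind to make versal deformations over the Robba ring converge. What we have not found in the literature is that the normal form is automatically overconvergent (Proposition~\ref{prop:oc}), and the resulting construction for families.

\section{Classical period rings}\label{sec:classical}

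Let $\chi$ be the cyclotomic character, and put $H_K:=\ker(\chi|_{\Gal_K})$ and $\Gamma_K:=\Gal_K/H_K$. Let $v$ be the usual valuation on $\Cb$, and put $\At:=W(\Cb)$ and $\Ainf:=W(\mathcal O_{\Cb})$. Fix a compatible system $\varepsilon\in\Cb$ of primitive $p$-power roots of unity, and put $\pib:=\varepsilon-1$. Unadorned tensor products are over $\Z_p$.

We use the following standard facts~\cite{wintenberger,fontaine,colmez}. The separable closure $\E$ of $\F_p(\!(\pib)\!)$ in $\Cb$ has Galois group $H_K$ over $\E_K:=\E^{H_K}$, and $\E_K=\kappa_K(\!(\pib_K)\!)$ for a finite field $\kappa_K$. There is a Cohen ring $\A\subset\At$ of $\E$ which is stable under $\varphi$ and $\Gal_{\Q_p}$. The ring $\A_K:=\A^{H_K}$ is a Cohen ring of $\E_K$, and $H_K$ acts on $\A/p^n$ with open stabilizers and with invariants $\A_K/p^n$.

For $r>0$ and $x=\sum_{i\geq0}p^i[x_i]\in\At$, put $v_r(x):=\inf_i(v(x_i)+ri)$. It satisfies $v_r(xy)\geq v_r(x)+v_r(y)$. By~\cite[Lemme 6.5]{colmez}, the lift $\pi_K\in\A_K$ of $\pib_K$ given by Hensel's lemma has the following property: there is $r(K)>0$ such that
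\begin{equation}\label{eq:piK}
v_r\bigl((\pi_K/[\pib_K])^{\pm1}\bigr)\geq0\qquad\text{for }r\geq r(K).
\end{equation}
This is the element used to define the imperfect rings of~\cite{bellovin}. We lift $a=\sum a_i\pib_K^i\in\E_K$ to $\widehat a:=\sum[a_i]\pi_K^i\in\A_K$. Then~\eqref{eq:piK} gives
\begin{equation}\label{eq:lift}
v_r(\widehat a)\geq v(a)\qquad\text{for }r\geq r(K).
\end{equation}

We also need to measure poles in $\At\otimes V$, where $V$ is a finite abelian $p$-group. For nonzero $\alpha\in\Cb$, Teichm\"uller expansions show that $\At/[\alpha]\Ainf$ has no $p$-torsion, so it is flat over $\Z_p$. Hence $[\alpha]\Ainf\otimes V$ is a submodule of $\At\otimes V$, and we put
\[
v(x):=\sup\{v(\alpha): x\in[\alpha]\Ainf\otimes V\}>-\infty.
\]
This function is ultrametric and Galois invariant, it defines the weak topology, and $v(\varphi(x))=pv(x)$. It does not decrease under a homomorphism $V\to V'$. By flatness, it is unchanged if that homomorphism is injective. If $V$ is an $\F_p$-vector space, then $v(x)$ is the least valuation of the coordinates of $x$ in any basis of $V$. Finally, $v_r(x)=\inf_n(v(x\bmod p^{n+1})+rn)$ for $x\in\At$.

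\section{Period rings with coefficients}

\subsection{Coefficients in a group algebra}\label{sec:group}

Fix a finite Galois extension $L/K$. Let $\Gal_L(p)$ be the maximal pro-$p$ quotient of $\Gal_L$. It is topologically finitely generated, so the powers of the maximal ideal $\m\subset\Z_p[\![\Gal_L(p)]\!]$ are open and form a basis of neighborhoods of $0$~\cite[\S\S5.2, 7.5]{nsw}. Put
\[
S:=\Z_p[\![\Gal_K/\ker(\Gal_L\to\Gal_L(p))]\!],\qquad I:=\ker\bigl(S\to\F_p[\Gal(L/K)]\bigr),
\]
and write $\langle g\rangle\in S^\times$ for the image of $g\in\Gal_K$. We have $I^n=\bigoplus_\sigma\langle\sigma\rangle\m^n$, where $\sigma$ runs through representatives of $\Gal(L/K)$. Thus $S$ is the inverse limit of the finite rings $S/I^n$. Note that $p\in I$, and that $\langle g\rangle\in1+I$ for $g\in\Gal_L$.

If $B$ is one of $\A_K$, $\A_L$, $\A$, $\At$, we define
\[
B_S:=\varprojlim_nB\otimes S/I^n\subset\At_S.
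\]
We let $\varphi$ and $\Gal_K$ act on this ring through $B$ alone. Then $(\A_S)^{H_K}=\A_{K,S}$, and likewise for $L$. A congruence modulo $I^n$ means an equality in $B\otimes S/I^n$. For $x\in\At_S$ and $r>0$, put
\[
v_r(x):=\inf_{n\geq0}\bigl(v(x\bmod I^{n+1})+rn\bigr).
\]
We call $x$ \emph{overconvergent} if $v_r(x)>-\infty$ for some $r$. The function $v_r$ is ultrametric, Galois invariant, and non-decreasing in $r$. Directly from the definition,
\begin{equation}\label{eq:basic}
v_{pr}(\varphi(x))=pv_r(x),\qquad v_r(as)\geq v_r(a)+rn\quad(a\in\At,\ s\in I^n).
\end{equation}

Choose elements $s_j\in S$, with weights $|j|\geq0$, such that those of weight $n$ lie in $I^n$ and lift an $\F_p$-basis of $I^n/I^{n+1}$. Suppose $B\neq\A$. For $a\in B/p$, let $\widehat a\in B$ be the lift of \S\ref{sec:classical} if $B$ is $\A_K$ or $\A_L$, and the Teichm\"uller lift if $B=\At$. By successive approximation, each $x\in B_S$ has a unique expansion
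\[
x=\sum_j\widehat x_js_j,\qquad x_j\in B/p.
\]
We call the $x_j$ the \emph{digits} of $x$. Those of weight at most $n$ depend only on $x\bmod I^{n+1}$.

\begin{lemma}\label{lem:digits}
\begin{enumerate}
\item We have $v_r(x)=\inf_j(v(x_j)+r|j|)$. Here $r>0$ is arbitrary if $B=\At$, while $r\geq r(K)$ if $B=\A_K$ and $r\geq r(L)$ if $B=\A_L$.
\item We have $v_r(xy)\geq v_r(x)+v_r(y)$ for $x,y\in\At_S$.
\item If $x\in\A_S$ is overconvergent and invertible modulo $I$, then it is a unit of $\A_S$ and $x^{-1}$ is overconvergent.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) The inequality $\geq$ follows from~\eqref{eq:lift} and~\eqref{eq:basic}. Conversely, suppose that $v(x_j)+r|j|\geq v_r(x)$ for $|j|<n$. Then $x':=x-\sum_{|j|<n}\widehat x_js_j$ satisfies $v_r(x')\geq v_r(x)$. Its class modulo $I^{n+1}$ is $\sum_{|j|=n}x_j\otimes s_j\in\Cb\otimes I^n/I^{n+1}$, so $v(x_j)+rn\geq v_r(x)$ for $|j|=n$.

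(2) Multiply the Teichm\"uller expansions term by term, and apply (1) and~\eqref{eq:basic}.

(3) The element $x$ is a unit by completeness. Let $y\in\At_S$ be a finite sum $\sum[y_j]s_j$ inverse to $x$ modulo $I$, and put $z:=1-xy$. Then $z$ is overconvergent and vanishes modulo $I$, so $v_{r+r'}(z)\geq v_r(z)+r'$ for $r'\geq0$. Hence $v_r(z)\geq0$ for large $r$, and $x^{-1}=y\sum_{i\geq0}z^i$ is overconvergent.
\end{proof}

Let $B_S^r$ be the ring of $x\in B_S$ with $v_r(x)>-\infty$. We give it the topology defined by $v_{2r}$. In the infimum defining $v_{2r}(x)$, the $n$th term is at least $v_r(x)+rn$. It follows that each orbit map $g\mapsto g(x)$ is continuous. For $r$ as in Lemma~\ref{lem:digits}(1), the digit expansion of $x\in B_S^r$ converges to $x$. Frobenius is a continuous map $B_S^r\to B_S^{pr}$.

These constructions also apply to the pair $(\Z_p,p\Z_p)$ in place of $(S,I)$. They then give subrings $B^r\subset B$, which map continuously to $B_S^r$.

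\subsection{Coefficients in a Tate ring}\label{sec:tate}

Let $R$ be a complete Tate ring with a continuous map from $\Z_p$. Fix a ring of definition $R_0$, a pseudo-uniformizer $u\in R_0$, and an integer $m\geq1$ with $p^m\in uR_0$. Pseudoaffinoid algebras are examples; their finiteness properties will play no role.

We treat the imperfect and perfect rings together, by letting
\[
(B,B^+,t):=(\A_K,\ W(\kappa_K)[\![\pi_K]\!],\ \pi_K)\qquad\text{or}\qquad(\At,\ \Ainf,\ [\pib_K]).
\]
As in~\cite{bellovin}, we consider only those $b>0$ for which $N:=1/(bv(\pib_K))$ is an integer. Define the rational localization
\[
\Lambda^B_b:=(R_0\htimes B^+)\left\langle\frac{u}{t^N}\right\rangle\left[\frac1t\right].
\]
In the two cases, this is the ring $\Lambda_{R_0,[0,b],K}$ or $\Lt_{R_0,[0,b]}$ of~\cite{bellovin}. It is a complete Tate ring with pseudo-uniformizer $t$, and it has a ring of definition $\Lambda_0$ containing $u/t^N$ and the images of $R_0$ and $B^+$. Inverting $u$ gives $\Lambda_{R,[0,b],K}$ and $\Lt_{R,[0,b]}$. The rings $\Lambda_{R,(0,b],K}$ and $\Lt_{R,(0,b]}$ are the inverse limits, as $a\to0$, of the further localizations defined by $|t|^{Nb/a}\leq|u|$. In particular, they are algebras over the rings for $[0,b]$, compatibly with all the structures below.

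Let $M$ be a \emph{representation}, that is, a finite projective $R$-module with a continuous $R$-linear action of $\Gal_K$. Write $M\oplus M'\cong R^k$, and let $\Gal_K$ act trivially on $M'$. This gives a continuous homomorphism $\rho:\Gal_K\to\GL_k(R)$.

\begin{definition}
We say that $M$ is \emph{$L$-small} if these choices can be made so that $\rho(\Gal_L)\subset1+u\Mat_k(R_0)$.
\end{definition}

By continuity, every representation is $L$-small for all sufficiently large $L$. Suppose $M$ is $L$-small. Since $p^m\in uR_0$, the group $\rho(\Gal_L)$ is pro-$p$. So $\rho$ extends to a continuous homomorphism $S\to\Mat_k(R)$ which carries $\m$ into $(p,u)\Mat_k(R_0)$. Choose $l\geq0$ such that $u^l\rho(\sigma)\in\Mat_k(R_0)$ for the finitely many coset representatives $\sigma$. Then
\begin{equation}\label{eq:rho}
u^l\rho(I^n)\subset u^{\lfloor n/m\rfloor}\Mat_k(R_0)\qquad\text{for all }n\geq0.
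\end{equation}

\begin{proposition}\label{prop:special}
Suppose $r\geq r(K)$ and $b\leq1/(2mr)$. There is a unique continuous additive map $\rho':B_S^r\to\Mat_k(\Lambda_b^B)$ with $\rho'(as)=a\cdot u^l\rho(s)$ for $a\in B^+[1/t]$ and $s\in S$. Moreover, $u^{-l}\rho'$ is a ring homomorphism $B_S^r\to\Mat_k(\Lambda_b^B[1/u])$.
\end{proposition}

\begin{proof}
Put $\tau:=v(\pib_K)$, and let $x\in B_S^r$. We have $\widehat x_j\in t^{\lfloor v(x_j)/\tau\rfloor}B^+$ and $u\in t^N\Lambda_0$. By~\eqref{eq:rho}, each nonzero term of the series
\begin{equation}\label{eq:series}
\sum_j\widehat x_j\cdot u^l\rho(s_j)
\end{equation}
therefore lies in $t^i\Mat_k(\Lambda_0)$ for an integer $i$ with
\[
i\tau\ \geq\ v(x_j)+\frac{|j|}{mb}-\tau-\frac1b\ \geq\ v(x_j)+2r|j|-\tau-\frac1b.
\]
By Lemma~\ref{lem:digits}(1), the series converges, and its sum tends to $0$ as $v_{2r}(x)\to\infty$.

Now suppose that $x$ comes from $t^iB^+\otimes S$ for some $i\in\Z$. The lifts of elements of $t^iB^+/p$ lie in $t^iB^+$. So induction on $n$ shows that $x-\sum_{|j|<n}\widehat x_j\otimes s_j\in t^iB^+\otimes I^n$. By~\eqref{eq:rho} again, the sum of~\eqref{eq:series} is the image of $x$ under the additive map $a\otimes s\mapsto a\cdot u^l\rho(s)$. That map is therefore well defined and continuous on the image of $B^+[1/t]\otimes S$ in $B_S^r$. This image is a dense subring, since it contains all finite digit expansions. So the map extends uniquely, and the identity $\rho'(x)\rho'(y)=u^l\rho'(xy)$ extends with it.
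\end{proof}

The same proof for $(\Z_p,p\Z_p)$ gives continuous homomorphisms $B^r\to\Lambda_b^B$. The rings $\Lambda_b^B$ carry Galois actions, Frobenius maps $\Lambda_b^B\to\Lambda_{b/p}^B$, restriction maps, and a map $\Lambda_{R_0,[0,b],K}\to\Lt_{R_0,[0,b]}$. These \emph{structure maps} are the continuous $R_0$-algebra homomorphisms which extend the corresponding maps between the rings $B^r$. (They exist by the universal property of rational localization: by~\eqref{eq:piK}, the images of $g(t)/t$, $\varphi(t)/t^p$, $\pi_K/[\pib_K]$ and their inverses are power-bounded.)

\begin{corollary}\label{cor:action}
For $r$ and $b$ as above, $B_S^r$ acts linearly on $\Lambda_b^B[1/u]\otimes_RM$, with $\langle g\rangle$ acting as $1\otimes g$. The action is functorial in the $L$-small representation $M$, and it is compatible with the structure maps. In particular,
\[
(g\otimes1)\circ x=g(x)\circ(g\otimes1),\qquad(\varphi\otimes1)\circ x=\varphi(x)\circ(\varphi\otimes1)
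\]
for $x\in B_S^r$, where $\varphi(x)\in B_S^{pr}$ acts over $[0,b/p]$.
\end{corollary}

\begin{proof}
By continuity, $\rho'(as)=a\cdot u^l\rho(s)$ for all $a\in B^r$ and $s\in S$. Thus $\rho'$ commutes with the structure maps on the elements $as$. These span a dense subgroup, so it commutes with them everywhere. For the same reason, after clearing powers of $u$, any equivariant $R$-linear map $R^k\to R^{k'}$ intertwines the two actions of $B_S^r$. Applied to the projection onto $M$, this shows that the summand $\Lambda_b^B[1/u]\otimes_RM$ is stable. It also gives functoriality and independence of the presentation of $M$.
\end{proof}

\section{Overconvergence for families}

We keep the notation of \S\ref{sec:group}. The diagonal action of $\Gal_K$ on $\A_S$ is $g*x:=\langle g\rangle g(x)$.

\begin{definition}
Let $K'$ be $K$ or $L$. A \emph{period for $K'$} is a unit $U\in\A_S$ such that $h*U=U$ for all $h\in H_{K'}$.
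\end{definition}

Thus a period generates Fontaine's module of the representation $S$, as a right $\A_{K',S}$-module. Given a period $U$ for $K'$, put
\[
P:=U^{-1}\varphi(U),\qquad C_g:=U^{-1}(g*U)\quad(g\in\Gal_K).
\]
Since $H_{K'}$ is normal in $\Gal_K$, both $\varphi(U)$ and $g*U$ are again periods for $K'$. Hence $P$ and $C_g$ are fixed by $H_{K'}$, and so they are units of $\A_{K',S}$. The definitions give
\begin{equation}\label{eq:relations}
C_{gg'}=C_g\,g(C_{g'}),\qquad P\varphi(C_g)=C_g\,g(P),\qquad C_h=1\quad(h\in H_{K'}).
\end{equation}
Theorem~\ref{thm:main} will follow by specialization from the next result.

\begin{thm}\label{thm:period}
There is an overconvergent period for $K$.
\end{thm}

\subsection{A normal form for Frobenius}

Call $x\in\E_L$ \emph{reduced} if $v(x)\geq0$ or $v(x)\notin pv(\E_L^\times)$. Every class in $\E_L/(\varphi-1)\E_L$ has a reduced representative. Indeed, if $x$ is not reduced, then its leading term is a $p$th power $z^p$, and subtracting $z^p-z$ lowers the order of its pole.

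\begin{proposition}\label{prop:normal}
There is a period $U$ for $L$ such that $U\equiv1\bmod I$ and all the digits of $P-1\in\A_{L,S}$ are reduced.
\end{proposition}

\begin{proof}
Start with $U=1$ modulo $I$. Suppose that $U$ has been constructed modulo $I^n$, and lift it to $\A\otimes S/I^{n+1}$. Then $h\mapsto h*U-U$ is a locally constant cocycle of $H_L$ with values in $\E\otimes I^n/I^{n+1}$. The group $H_L$ acts trivially on $I^n/I^{n+1}$, and $H^1(H_L,\E)=0$ by the additive form of Hilbert's Theorem~90. So we may choose the lift to be invariant.

We are still free to replace $U$ by $U(1+Z)$, for any $Z\in\E_L\otimes I^n/I^{n+1}$. This replaces $P$ by $P+(\varphi-1)Z$. The digits of $P-1$ of weight less than $n$ are unchanged, and those of weight $n$ move by arbitrary elements of $(\varphi-1)\E_L$. We may therefore make them reduced.
\end{proof}

\subsection{The action of $\Gamma$}

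The only property of the cyclotomic action that we need is a statement about the local field $\E_L$.

\begin{lemma}\label{lem:key}
There are $\gamma\in\Gal_L$ and $c>0$ with the following property. If $x,y\in\E_L$, the element $x$ is reduced, and
\[
v\bigl((\gamma-1)x-(\varphi-1)y\bigr)\geq-w
\]
for some $w\geq0$, then $v(x)\geq-w-c$ and $pv(y)\geq-w-c$.
\end{lemma}

\begin{proof}
Write $E:=\E_L=\kappa_L(\!(T)\!)$, and put $\delta(x):=\sup_{z\in E}v(x-z^p)$. We first find $\gamma$ and $c_1>0$ such that
\begin{equation}\label{eq:delta}
\delta(\gamma x-x)\leq\delta(x)+c_1\qquad\text{for all }x\in E.
\end{equation}

Since $E$ is separable over $\F_p(\!(\pib)\!)$, we have $\pib\notin E^p$. So $\pib=f(T)$ for a power series $f$ with $f'\neq0$. Choose $\gamma$ with $\chi(\gamma)=1+pz$, where $z\in\Z_p$ has large valuation $n$. By continuity, $\gamma$ fixes $\kappa_L$ and $v(\gamma T-T)>v(f'(T))$. Taylor expansion then gives
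\[
v(f'(T))+v(\gamma T-T)=v(\gamma\pib-\pib)=p^{n+1}v(\pib).
\]
Expanding $a\in E^\times$ in powers of $T$, we deduce that for large $n$
\begin{equation}\label{eq:gain}
v(\gamma a-a)\ \geq\ v(a)+v(\gamma T-T)-v(T)\ >\ v(a)+p^nv(\pib).
\end{equation}

Since $\varepsilon\notin E^p$, each $x\in E$ is uniquely a sum $\sum_{i=0}^{p-1}\varepsilon^ix_i^p$. All norms on a finite-dimensional $E^p$-vector space are equivalent, so $\delta(x)$ differs by a bounded amount from $\min_{0<i<p}pv(x_i)$. Now
\[
(\gamma x-x)_i=(\varepsilon^{iz}-1)\gamma(x_i)+(\gamma x_i-x_i).
\]
For $0<i<p$ we have $v(\varepsilon^{iz}-1)=p^nv(\pib)$. By~\eqref{eq:gain}, the right side therefore has valuation exactly $v(x_i)+p^nv(\pib)$. This proves~\eqref{eq:delta}.

Let $x,y,w$ be as in the statement. Then $v(y^p-y)\geq\min\{v(x),-w\}$, and hence $pv(y)\geq\min\{v(x),-w\}$. So it suffices to bound $v(x)$, and we may assume that $v(x)<-w$. Then $v(y)\geq v(x)/p$, and $\delta(x)=v(x)$ because $x$ is reduced. Therefore
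\[
v(x)+c_1\ \geq\ \delta(\gamma x-x)\ \geq\ v(\gamma x-x-y^p)\ \geq\ \min\{v(x)/p,-w\}.
\]
Either $v(x)\geq-w-c_1$ or $v(x)\geq-pc_1/(p-1)$, so we may take $c=2c_1$.
\end{proof}

\begin{proposition}\label{prop:oc}
Every period $U$ as in Proposition~\ref{prop:normal} is overconvergent.
\end{proposition}

\begin{proof}
Take $\gamma$ and $c$ from Lemma~\ref{lem:key}, and enlarge $c$ so that $c\geq p\,r(L)$. The elements $X:=P-1$ and $Y:=C_\gamma-1$ of $\A_{L,S}$ vanish modulo $I$. By~\eqref{eq:relations},
\begin{equation}\label{eq:commute}
(\gamma-1)X-(\varphi-1)Y=X\varphi(Y)-Y\gamma(X).
\end{equation}
We claim that their digits $x_j$ and $y_j$, for $|j|\geq1$, satisfy
\begin{equation}\label{eq:claim}
v(x_j)\geq-(2|j|-1)c,\qquad pv(y_j)\geq-(2|j|-1)c.
\end{equation}

Let $n\geq1$, and assume this for $|j|<n$. Let $X_i$ and $Y_i$ be the sums of the terms of weight $i$ in the digit expansions of $X$ and $Y$. For $1\leq i<n$, Lemma~\ref{lem:digits}(1) gives $v_c(X_i)\geq(1-i)c$ and $v_{c/p}(Y_i)\geq(1-i)c/p$. So each of $X_i$, $\gamma(X_i)$, $Y_i$, $\varphi(Y_i)$ has $v_c\geq(1-i)c$. Modulo $I^{n+1}$, equation~\eqref{eq:commute} reads
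\begin{multline*}
(\gamma-1)X_n-(\varphi-1)Y_n\equiv\sum_{1\leq i<n}\bigl((\varphi-1)Y_i-(\gamma-1)X_i\bigr)\\
+\sum_{\substack{i,i'\geq1\\ i+i'\leq n}}\bigl(X_i\varphi(Y_{i'})-Y_i\gamma(X_{i'})\bigr).
\end{multline*}
Every term on the right has $v_c\geq(2-n)c$. So the class of the right side modulo $I^{n+1}$ has $v\geq(2-n)c-nc=-(2n-2)c$. The class of the left side is
\[
\sum_{|j|=n}\bigl((\gamma-1)x_j-(\varphi-1)y_j\bigr)\otimes s_j\in\E_L\otimes I^n/I^{n+1}.
\]
Each $x_j$ is reduced, so Lemma~\ref{lem:key} with $w=(2n-2)c$ gives~\eqref{eq:claim} for $|j|=n$. This proves the claim, and it follows that $v_{2c}(P)\geq0$.

It remains to pass from $P$ to $U$. Put $r:=2c/p$, and let $U_n$ be the sum of the terms of weight at most $n$ in the Teichm\"uller expansion of $U\in\At_S$. Since $\varphi(U)=UP$, the element $\varphi(U_n)$ is the sum of the terms of weight at most $n$ in the Teichm\"uller expansion of $U_nP$. By Lemma~\ref{lem:digits},
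\[
pv_r(U_n)=v_{pr}(\varphi(U_n))\geq v_{pr}(U_nP)\geq v_{pr}(U_n)\geq v_r(U_n).
\]
As $v_r(U_n)$ is finite, it is non-negative. This holds for all $n$, so $v_r(U)\geq0$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:period}]
Let $U$ be as in Proposition~\ref{prop:normal}. Choose $\alpha\in\E_L$ generating a normal basis of $\E_L/\E_K$. The Galois group of this extension is $\Delta:=H_K/H_L\subset\Gal(L/K)$. Put
\[
U':=\sum_{h\in\Delta}h*(\widehat\alpha\,U).
\]
This element is well defined and invariant under the diagonal action of $H_K$. It is overconvergent by Proposition~\ref{prop:oc} and~\eqref{eq:lift}. Modulo $I$, it equals $\sum_hh(\alpha)h\in\E_L[\Delta]$. Multiplication by this element on $\E_L[\Delta]$ has matrix $(\sigma\tau^{-1}(\alpha))_{\sigma,\tau\in\Delta}$, which is invertible because the $\tau^{-1}(\alpha)$ form a basis of $\E_L/\E_K$. So $U'$ is a unit, by Lemma~\ref{lem:digits}(3).
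\end{proof}

\subsection{From periods to $(\varphi,\Gamma)$-modules}

A projective $(\varphi,\Gamma_K)$-module over $\Lambda_{R,[0,b],K}$ is a finite projective module $D$ with an isomorphism $\varphi^*D\cong\Lambda_{R,[0,b/p],K}\otimes_{\Lambda_{R,[0,b],K}}D$ and a continuous semilinear action of $\Gamma_K$ commuting with it. Extending scalars to $\Lambda_{R,(0,b],K}$ gives a projective $(\varphi,\Gamma_K)$-module in the sense of~\cite{bellovin}.

\begin{thm}\label{thm:construction}
Let $R$ be as in \S\ref{sec:tate}, and let $L/K$ be finite and Galois. For all $b$ below a bound depending only on $L/K$ and $m$, there is an exact functor $M\mapsto D_{[0,b],K}(M)$ from $L$-small representations to projective $(\varphi,\Gamma_K)$-modules over $\Lambda_{R,[0,b],K}$, together with a natural isomorphism
\[
\Lt_{R,[0,b]}\otimes_{\Lambda_{R,[0,b],K}}D_{[0,b],K}(M)\xrightarrow{\ \sim\ }\Lt_{R,[0,b]}\otimes_RM
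\]
commuting with $\Gal_K$ and $\varphi$. The underlying module of $D_{[0,b],K}(M)$ is $\Lambda_{R,[0,b],K}\otimes_RM$. After shrinking $b$, the module and the isomorphism are canonically independent of $L$ and of the period used to define them.
\end{thm}

\begin{proof}
Let $U$ be an overconvergent period for $K$. By Lemma~\ref{lem:digits}(3), we may choose $r\geq r(K)$ with $U^{\pm1}\in\A_S^r$. Then $C_g\in\A_{K,S}^r$ and $P^{\pm1}\in\A_{K,S}^{pr}$. Let $b\leq1/(2mr)$. Using Corollary~\ref{cor:action}, define
\[
D:=\Lambda_{R,[0,b],K}\otimes_RM,\qquad\varphi_D:=P\circ(\varphi\otimes1),\qquad g_D:=C_g\circ(g\otimes1),
\]
where $\varphi_D$ takes values in $\Lambda_{R,[0,b/p],K}\otimes_RM$. The linearization of $\varphi_D$ is $P$, which is invertible. By~\eqref{eq:relations}, the maps $g_D$ define an action of $\Gamma_K$ commuting with $\varphi_D$. This action is continuous, because $g\mapsto C_g=U^{-1}\langle g\rangle g(U)$ is continuous with values in $\A_{K,S}^r$ and $\rho'$ is continuous.

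The comparison isomorphism is the action of the unit $U\in\At_S^r$ on
\[
\Lt_{R,[0,b]}\otimes_{\Lambda_{R,[0,b],K}}D=\Lt_{R,[0,b]}\otimes_RM.
\]
It is equivariant, since $UP=\varphi(U)$ and $UC_g=\langle g\rangle g(U)$ give
\[
U\circ\varphi_D=(\varphi\otimes1)\circ U,\qquad U\circ g_D=(g\otimes g)\circ U.
\]
If $f$ is a morphism of $L$-small representations, then $1\otimes f$ commutes with $P$, $C_g$ and $U$, by Corollary~\ref{cor:action}. This gives functoriality. Exactness holds because short exact sequences of projective $R$-modules split.

Suppose $U_1$ and $U_2$ are two overconvergent periods for $K$. Then $U_2^{-1}U_1$ is fixed by $H_K$, so it is an overconvergent unit of $\A_{K,S}$. For small $b$, it defines a natural isomorphism between the two $(\varphi,\Gamma_K)$-modules which respects the comparison maps. These isomorphisms are transitive.

Finally, suppose $L\subset L'$, with associated pair $(S',I')$. The map $S'\to S$ carries $I'$ into $I$, so the induced maps $B_{S'}\to B_S$ do not decrease $v_r$. They therefore carry overconvergent periods to overconvergent periods. If $M$ is $L$-small, then $B_{S'}^r$ acts through $B_S^r$, by the uniqueness in Proposition~\ref{prop:special}. So a period in $\A_{S'}$ and its image in $\A_S$ define the same module and the same comparison map.
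\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Any finite collection of representations is $L$-small for a common $L$. Apply Theorem~\ref{thm:construction}, and extend scalars from $[0,b]$ to $(0,b]$.
\end{proof}

\begin{remark}
The elements $U$, $P$ and $C_g$ do not depend on $R$. So the construction commutes with base change along any continuous map $R\to R'$ which carries $R_0$ into $R_0'$ and $u$ to $u'$. For $R=\Q_p$ and $u=p$, the columns of $\rho(U)$ form an overconvergent basis of Fontaine's module. Thus the argument also reproves the theorem of Cherbonnier and Colmez for finite extensions of $\Q_p$.
\end{remark}

\end{document}
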